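\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\WH}{\widehat{\mathbb{W}}}
\newcommand{\WT}{\widetilde{\mathbb{W}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxb}{\overline{\mathbf{x}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
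\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}

\title{A short proof of the convergence rates for\\ truncated and discretised signature expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abi Jaber, Bastide, Pécheul and Rey recently determined how fast an infinite linear expansion in the Brownian signature is recovered when the signature is cut at level $M$ and the path is interpolated on $N$ steps. We give a short, self-contained proof of their strong and weak estimates, with the same hypotheses, rates and uniformity. The moments, the strong error and the conditional bias of a signature coordinate are entries of a product of independent block-triangular matrices. One growth bound for such products controls them all, uniformly in the word, and Brownian scaling supplies the factorial decay needed to sum the expansion. The proof uses no shuffle product and no combinatorial expansion of moments. It also extends the weak rate $N^{-1}$ from polynomials to $C^2$ test functions whose derivatives grow polynomially.

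\paragraph{keywords.} signatures, weak and strong convergence rates, products of random matrices, Brownian scaling.
\end{abstract}

\section{Introduction}

The iterated integrals of a path, studied by \citet*{Chen1954}, form its signature. For Brownian motion with time as an extra coordinate, they are the terms of stochastic Taylor series \citep*{BenArous1989,KP1992}. Series in the same integrals also represent processes with memory, including solutions of linear delay and Volterra equations \citep*{AGH2024}.

To evaluate such a series, one keeps finitely many terms and computes them along a polygonal approximation of the path. \citet*{ABPR2026} bound the two resulting errors, each uniformly in the parameter that governs the other. The aim of this paper is a simpler proof of their bounds.

\subsection{Problem formulation}

Let $W$ be a standard Brownian motion in $\R^d$, let $T>0$, and let $\WH$ be the Stratonovich signature of $\Wh_t\coloneqq(t,W_t)$. Let $\WT(N)$ be the signature of the linear interpolation of $\Wh$ on $N$ equal steps of $[0,T]$, with $\WT(\infty)\coloneqq\WH$. Given deterministic coefficients $\ell^v_t\in\R^D$ indexed by words $v$, set
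\begin{equation}\label{eq:X}
  X_t(M,N)\coloneqq\sum_{|v|\le M}\ell^v_t\,\WT^v_t(N),\qquad X_t\coloneqq X_t(\infty,\infty).
\end{equation}
The coefficients on words of degree $n$ may grow like $(n!)^{1/2-\varepsilon}$. The problem is to estimate $g(X_t)-g(X_t(M,N))$, in $L^p$ and in mean, for a test function $g$.

\subsection{The classical benchmark}

For a stochastic differential equation, the theorem of \citet*{Milstein1987} passes from local to global errors. If one step of length $h$ produces an error of size $h^{(\gamma+1)/2}$, whose mean has size $h^{(\gamma+2)/2}$, then the global error has size $h^{\gamma/2}$. A truncated signature solves a linear equation, so this principle predicts the rates in $N$ for each fixed $M$. The difficulty in \eqref{eq:X} is the constant. To be summable against the coefficients, the bound on a word of degree $n$ should decay like $(n!)^{-1/2}$, up to a geometric factor, and it should do so for every $N$.

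\subsection{Contributions}

We reprove Theorems~3.3, 3.5 and~3.9 of \citet*{ABPR2026}, together with their corollaries on the total error. The original proof has several separate parts. Moments are obtained from the shuffle identity and a generating function for the expected signature. The strong error requires a $p$-th moment expansion of a sum of Lévy areas, a parity count and Rosenthal's inequality, and this argument is run again for the better rate in dimension one. The weak error needs a further computation, and the stability of the coefficient class under shuffles. We replace these parts by three observations.

\begin{itemize}
  \item \textbf{One product.} The signature, its approximation and their rescaled difference are the blocks of one product of independent triangular matrices. A bound on the growth of this product (Lemma~\ref{lem:product}) is therefore both a moment bound and an error bound. The three rates correspond to three choices of the factors.
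  \item \textbf{Scaling.} The growth bound has the form $Ce^{CT}$, with $C$ independent of the word. For a word of degree $n$, we apply it on the horizon $n$ and scale back to $T$. This gives the factor $(T/n)^{n/2}e^{Cn}$, which is the required factorial decay.
  \item \textbf{Conditioning.} The discretised signature lies within $O(N^{-1})$ of the conditional expectation of the exact one given the grid values. The weak rate then follows from Taylor's formula, for a larger class of test functions than polynomials.
\end{itemize}

Beyond Itō calculus and Chen's identity, the only result we quote without proof is the Burkholder--Davis--Gundy inequality. We do not recover the explicit constants in the moment and tail lemmas of \citet*{ABPR2026}, which their theorems do not involve, and we do not revisit their applications.

\subsection{Related literature}

Polygonal approximation of Stratonovich integrals originates with \citet*{WZ1965}. At a fixed level of the signature, rates are given by \citet*{FR2014} for Gaussian rough paths, by \citet*{NX2015} for the expected Brownian signature, and by \citet*{Huber2026} for weak and strong errors of Gaussian drivers. \citet*{CP2026} obtain the Brownian strong rate $1/2$ for each fixed finite linear functional. For infinite expansions, the only earlier proof we know is that of \citet*{ABPR2026}. We keep their setting and, like them, start by factorising both signatures along the grid.

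Our tools are not new. Lemma~\ref{lem:product} is an entrywise version of the growth bound of \citet*{HNTW2022} for random matrix products, with the same proof. It rests on an inequality found in \citet*{Rio2009} and, in greater generality, in \citet*{RX2016}. Representing iterated integrals by triangular matrices is classical, and so is storing a difference in an off-diagonal block; see \citet*{VanLoan1978} for a continuous-time form of the latter. Together they yield a linear case of Milstein's principle with constants independent of the dimension. Conditional expectations given the increments appear in \citet*{CC1980} and in the theory of asymptotically efficient schemes \citep*{Newton1991,CG1996}, reviewed by \citet*{Foster2024}. Reversing the order of increments and applying a second-order Taylor expansion is the idea behind the antithetic estimator of \citet*{GS2014}. Our contribution is to combine these tools with scaling so that a single estimate gives all the rates.

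\subsection{Outline and notation}

Section~\ref{sec:framework} sets up the framework and studies one step of the grid. Section~\ref{sec:main} states the results, and Section~\ref{sec:proofs} proves them. The appendix proves the inequality used in Lemma~\ref{lem:product}.

\paragraph{Notation.} We write $\N^*\coloneqq\N\setminus\{0\}$, and a bar over $\N$ or $\N^*$ adds the value $\infty$. Negative powers of $N=\infty$ are zero. The Euclidean norm is $|\cdot|$, and $\norm{Z}_p\coloneqq\E[|Z|^p]^{1/p}$.

\section{Framework}\label{sec:framework}

\subsection{Words and tensor series}

A \emph{word} $v=i_1\cdots i_m$ has letters in $\{0,\dots,d\}$. The letter $0$ stands for time, and the others are called Brownian. The \emph{length} of $v$ is $|v|\coloneqq m$, and its \emph{degree} $\norm{v}$ is $m$ plus the number of zeros in $v$. Replacing each $0$ by $00$ maps the words of degree $n$ injectively to words of length $n$, so there are at most $(d+1)^n$ of them.

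A \emph{tensor series} is a family of real numbers $\bz=(\bz^v)_v$ indexed by words. The product is $(\bz_1\otimes\bz_2)^v\coloneqq\sum_{uw=v}\bz_1^u\bz_2^w$. Its unit $\one$ equals $1$ on the empty word $\varnothing$ and $0$ elsewhere. Expectations of random series are taken coordinatewise. We say that $\bz$ \emph{vanishes below degree $r$} if $\bz^v=0$ almost surely whenever $\norm{v}<r$.

\subsection{The signature and its discretisation}

The signature of $\Wh$ is given by
\[
  \WH^{\varnothing}_{s,t}\coloneqq1,\qquad
  \WH^{vi}_{s,t}\coloneqq\int_s^t\WH^v_{s,r}\circ\diff\Wh^i_r,\qquad
  \WH_t\coloneqq\WH_{0,t}.
\]
For $N\in\N^*$, put $h\coloneqq T/N$, $t_j\coloneqq jh$ and $\G_N\coloneqq\sigma(W_{t_1},\dots,W_{t_N})$. The same recursion, with Riemann--Stieltjes integrals, defines the signature $\WT=\WT(N)$ of the path that equals $\Wh$ at the points $t_j$ and is affine between them. It is $\G_N$-measurable.

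Both signatures satisfy Chen's identity, which for $\WH$ reads $\WH_{s,t}=\WH_{s,r}\otimes\WH_{r,t}$, $s\le r\le t$. An affine path with increment $x\in\R^{d+1}$ has signature $\exp_\otimes(x)$, whose coordinate on $i_1\cdots i_m$ is $x^{i_1}\cdots x^{i_m}/m!$.

\subsection{Estimates on one step}

For $0<s\le h$, consider the exact signature over $[0,s]$, its conditional expectation, and its approximation:
\begin{equation}\label{eq:step}
  \bx\coloneqq\WH_s,\qquad
  \bxb\coloneqq\E[\bx\mid W_h],\qquad
  \by\coloneqq\exp_\otimes\Big(\frac sh\,\Wh_h\Big).
\end{equation}
The step $h$ is not assumed to be small.

\begin{lemma}[Moments on one step]\label{lem:moments}
For $p\ge2$, there is $K\ge1$, depending only on $p$, such that for every word $u$ of degree $n$,
\[
  \max\big\{\norm{\bx^u}_p,\norm{\bxb^u}_p,\norm{\by^u}_p\big\}\le\frac{(K\sqrt h)^n}{\sqrt{n!}}.
\]
\end{lemma}

\begin{proof}
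The Burkholder--Davis--Gundy and Minkowski inequalities give a constant $\beta_p$ such that $\norm{\int_0^sH_r\,\diff W^i_r}_p\le\beta_p(\int_0^s\norm{H_r}_p^2\,\diff r)^{1/2}$ for progressively measurable $H$. Set $K_0\coloneqq\beta_p+2$. We show by induction on $n$, the case $n=0$ being trivial, that
\begin{equation}\label{eq:exact-moment}
  \norm{\WH^u_s}_p\le(K_0\sqrt s)^n/\sqrt{n!},\qquad s\ge0.
\end{equation}
In Itō form, for $i\ge1$,
\[
  \WH^{w0}_s=\int_0^s\WH^w_r\,\diff r,\qquad
  \WH^{wi}_s=\int_0^s\WH^w_r\,\diff W^i_r+\frac12\int_0^s\WH^{w'}_r\,\diff r,
\]
where the last term is present only if $w=w'i$. So a coordinate of degree $n$ consists of at most one Itō integral of a coordinate of degree $n-1$ and at most one time integral of a coordinate of degree $n-2$. By induction, their norms are at most
\[
  \frac{\beta_pK_0^{n-1}s^{n/2}}{\sqrt{n!}}
  \qquad\text{and}\qquad
  \frac{2K_0^{n-2}s^{n/2}}{n\sqrt{(n-2)!}}\le\frac{2K_0^{n-1}s^{n/2}}{\sqrt{n!}}.
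\]
Adding them proves \eqref{eq:exact-moment}. This bounds $\bx$, and Jensen's inequality bounds $\bxb$.

Now let $u$ have length $m$ and $b$ Brownian letters, so that $b+n=2m$. Hölder's inequality and \eqref{eq:exact-moment}, applied to $\WH^{1\cdots1}_h=(W^1_h)^b/b!$, give
\[
  \norm{\by^u}_p\le\frac{h^{m-b}}{m!}\,\norm{(W^1_h)^b}_p\le K_0^b\,h^{n/2}\,\frac{\sqrt{b!}}{m!}.
\]
Since $b!\,n!\le(2m)!\le4^m(m!)^2$ and $b\le m\le n$, we can take $K\coloneqq2K_0$.
\end{proof}

\begin{lemma}[Agreement in low degree]\label{lem:low}
The series \eqref{eq:step} have the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
  \item $\bx-\one$, $\bxb-\one$ and $\by-\one$ vanish below degree $1$, and $\bxb-\by$ vanishes below degree $2$.
  \item The coordinates of odd degree of $\E\bx=\E\bxb$ and of $\E\by$ are zero.
  \item If $s=h$, then $\bx-\by$ vanishes below degree $2$, and below degree $3$ if $d=1$. Moreover, $\bxb-\by$ vanishes below degree $3$, and $\E[\bx-\by]$ below degree $4$.
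\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from the definitions and $\E[W_s\mid W_h]=(s/h)W_h$. For (ii), replacing $W$ by $-W$ multiplies $\bx^u$ and $\by^u$ by $(-1)^{\norm{u}}$.

Let $s=h$. On the words $0$, $i$ and $ii$, with $i\ge1$, both $\bx$ and $\by$ equal $h$, $W^i_h$ and $(W^i_h)^2/2$ respectively. The only other non-empty words of degree at most $2$ are $ij$ with distinct Brownian letters, and there are none if $d=1$. For such a word, $\bx^{ij}$ is the $L^2$ limit of $\sum_{k<l}\xi^i_k\xi^j_l$, where the $\xi_k$ are the increments of $W$ on a uniform partition of $[0,h]$ with mesh tending to zero. Reversing the order of the $\xi_k$ preserves their joint law and their sum $W_h$, and exchanges the roles of $i$ and $j$. Hence $\bxb^{ij}=\bxb^{ji}$. As $\bx^{ij}+\bx^{ji}=W^i_hW^j_h$ by integration by parts, we get $\bxb^{ij}=W^i_hW^j_h/2=\by^{ij}$. Finally, $\E[\bx-\by]=\E[\bxb-\by]$ vanishes below degree $3$, and in degree $3$ by (ii).
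\end{proof}

\section{Main results}\label{sec:main}

We assume throughout that, for some $\varepsilon\in(0,1/2]$ and $C_*>0$,
\begin{equation}\label{eq:coefficients}
  |\ell^v_t|\le C_*\,(\norm{v}!)^{\frac12-\varepsilon}\qquad\text{for all words $v$ and all $t\in[0,T]$.}
\end{equation}
This is the condition $\ell\in\mathcal L^D_T$ of \citet*{ABPR2026}, with summability exponent $\varepsilon$. Under it, the series \eqref{eq:X} converge absolutely, almost surely and in every $L^p$ (Lemma~\ref{lem:linear}). The test function $g:\R^D\to\R$ satisfies, for some $a\in(0,1]$ and $L,q\ge0$,
\begin{equation}\label{eq:g}
  |g(x)-g(y)|\le L\,(1+|x|+|y|)^q\,|x-y|^a,\qquad x,y\in\R^D.
\end{equation}
This includes their two classes: polynomials, with $a=1$, and $a$-Hölder functions, with $q=0$.

We write $r_M\coloneqq B^M(M!)^{-\varepsilon}$ and $r_\infty\coloneqq0$. In each statement below, the constants $B$ and $C$ depend only on $d,T,p,\varepsilon,C_*,L$ and $q$, and the estimate holds \emph{for all $t\in[0,T]$, $M\in\Nbar$ and $N\in\Nbar^*$}.

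\subsection{Strong errors}

\begin{theorem}[Strong truncation error]\label{th:truncation}
For every $p\ge1$, there are $B,C>0$ such that
\[
  \norm{g(X_t(\infty,N))-g(X_t(M,N))}_p\le C\,r_M^a.
\]
\end{theorem}

\begin{theorem}[Strong discretisation error]\label{th:strong}
For every $p\ge1$, there is $C>0$ such that
\[
  \norm{g(X_t(M,\infty))-g(X_t(M,N))}_p\le C\,N^{-a/2}.
\]
When $d=1$ and $t$ is a grid point, $N^{-a/2}$ may be replaced by $N^{-a}$.
\end{theorem}

Inserting $g(X_t(\infty,N))$ and using the triangle inequality gives the total error.

\begin{corollary}[Strong total error]\label{cor:strong}
For every $p\ge1$, there are $B,C>0$ such that
\[
  \norm{g(X_t)-g(X_t(M,N))}_p\le C\,\big(r_M^a+N^{-a/2}\big),
\]
with $N^{-a}$ in place of $N^{-a/2}$ when $d=1$ and $t$ is a grid point.
\end{corollary}

\subsection{Weak errors}

Since $|\E Z|\le\norm{Z}_1$, each of these estimates also bounds the corresponding weak error. This gives the weak truncation rate $r_M^a$ and the weak discretisation rates for Hölder functions. For smooth functions, the rate in $N$ is better.

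\begin{theorem}[Weak discretisation error]\label{th:weak}
Let $g\in C^2(\R^D)$ satisfy $|\nabla g(x)|+|\nabla^2g(x)|\le L(1+|x|)^q$ for all $x$; every polynomial does so for some $L$ and $q$. Then there is $C>0$ such that
\[
  \big|\E\big[g(X_t(M,\infty))-g(X_t(M,N))\big]\big|\le C\,N^{-1}.
\]
\end{theorem}

Such a function satisfies \eqref{eq:g} with $a=1$, so Theorems~\ref{th:truncation} and~\ref{th:weak} combine as before.

\begin{corollary}[Weak total error]\label{cor:weak}
For $g$ as in Theorem~\ref{th:weak}, there are $B,C>0$ such that
\[
  \big|\E\big[g(X_t)-g(X_t(M,N))\big]\big|\le C\,\big(r_M+N^{-1}\big).
\]
\end{corollary}

\begin{remark}[Sharpness]
We recall the examples of \citet*{ABPR2026} showing that these rates are attained for $g=\mathrm{Id}$. Put the coefficient $(n!)^{1/2-\varepsilon}$ on the word $1\cdots1$ of length $n$, for each $n$, and $0$ on other words. For every $N$, the mean truncation error at time $T$ is $\sum_{2j>M}((2j)!)^{1/2-\varepsilon}(T/2)^j/j!$, and its first term is $\exp\{-\varepsilon M\log M+O(M)\}$. At $t=h/2$, the error $\WH^1_t-\WT^1_t$ has variance $h/4$, and $\WH^{11}_t-\WT^{11}_t$ has mean $h/8$. At $t=T$, the errors on the words $01$ and, for $d\ge2$, $12$ are sums of $N$ independent centred terms, of variance $h^3/12$ and $h^2/4$ respectively.
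\end{remark}

\section{Proofs of the truncation and discretisation estimates}\label{sec:proofs}

We bound products of random matrices in Section~\ref{sec:products}, deduce all the estimates on single words in Section~\ref{sec:words}, and sum them in Section~\ref{sec:sum}.

\subsection{Products of independent matrices}\label{sec:products}

Fix $p\ge2$. For a random row vector $\xi$ and a random matrix $A$, set
\[
  \norm{\xi}_{p,\infty}\coloneqq\max_i\norm{\xi_i}_p,\qquad
  \tnorm{A}\coloneqq\max_l\sum_i\norm{A_{il}}_p.
\]
If $\xi$ and $A$ are independent, then $\norm{\xi_iA_{il}}_p=\norm{\xi_i}_p\norm{A_{il}}_p$, and therefore
\begin{equation}\label{eq:submult}
  \norm{\xi A}_{p,\infty}\le\norm{\xi}_{p,\infty}\,\tnorm{A}.
\end{equation}
We also use the following substitute for Pythagoras' theorem, proved in Appendix~\ref{app}: for real random variables $U,V\in L^p$,
\begin{equation}\label{eq:rio}
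  \E[V\mid U]=0\quad\Longrightarrow\quad\norm{U+V}_p^2\le\norm{U}_p^2+(p-1)\norm{V}_p^2.
\end{equation}

\begin{lemma}[Growth of a product]\label{lem:product}
Let $A_1,\dots,A_k$ be independent random square matrices of the same size. Suppose that $\tnorm{A_j-I}^2\le\alpha$ and $\tnorm{\E A_j-I}\le\alpha$ for all $j<k$. Then every entry of $A_1\cdots A_k$ has $L^p$ norm at most $(1+2p\alpha)^{k-1}\tnorm{A_k}$.
\end{lemma}

\begin{proof}
Let $j<k$, and let $\xi$ be a row of $A_1\cdots A_{j-1}$, this product being $I$ if $j=1$. In the decomposition $\xi A_j=\xi\,\E A_j+\xi(A_j-\E A_j)$, the second term is centred given $\xi$. Moreover, $\tnorm{\E A_j}\le1+\alpha$ and $\tnorm{A_j-\E A_j}\le2\tnorm{A_j-I}\le2\sqrt\alpha$. Applying \eqref{eq:rio} to each coordinate, and then \eqref{eq:submult}, we find
\[
  \norm{\xi A_j}_{p,\infty}^2\le\big((1+\alpha)^2+4(p-1)\alpha\big)\norm{\xi}_{p,\infty}^2\le(1+2p\alpha)^2\norm{\xi}_{p,\infty}^2.
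\]
Iterate this bound, and use \eqref{eq:submult} for the last factor.
\end{proof}

\subsection{Estimates on words}\label{sec:words}

\begin{proposition}[Moments and errors on words]\label{prop:words}
For $p\ge2$, there is $\kappa$, depending only on $p$, with the following property. Let $T>0$, $N\in\N^*$ and $t\in[0,T]$, let $v$ be a word of degree $n$, and set $\omega_n\coloneqq(\kappa\sqrt T)^n/\sqrt{n!}$. Then $\WH^v_t$ and $\WT^v_t$ have $L^p$ norm at most $\omega_n$, and
\begin{enumerate}[label=(\alph*),itemsep=2pt]
  \item $\norm{\WH^v_t-\WT^v_t}_p\le\omega_n\,N^{-1/2}$;
  \item $\norm{\E[\WH^v_t\mid\G_N]-\WT^v_t}_p\le\omega_n\,N^{-1}$;
  \item $\norm{\WH^v_t-\WT^v_t}_p\le\omega_n\,N^{-1}$ if $d=1$ and $t$ is a grid point.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $t>0$ and $n\ge1$. All constants in this proof depend only on $p$.

\medskip\noindent\emph{Step 1: factorisation.}
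Let $k\coloneqq\lceil t/h\rceil$. For $1\le j\le k$, let $(\bx_j,\bxb_j,\by_j)$ be the triple \eqref{eq:step} built from the Brownian motion $W_{t_{j-1}+\cdot}-W_{t_{j-1}}$ on $[0,h]$, with $s=\min(t,t_j)-t_{j-1}$. Thus $s=h$ for $j<k$, and also for $j=k$ if $t$ is a grid point. These triples are independent, and
\[
  \WH_t=\bx_1\otimes\cdots\otimes\bx_k,\qquad
  \WT_t=\by_1\otimes\cdots\otimes\by_k,\qquad
  \E[\WH_t\mid\G_N]=\bxb_1\otimes\cdots\otimes\bxb_k.
\]
The first two formulas are Chen's identity. The third follows from the first, since the Brownian paths on the different steps are independent and $\G_N$ is generated by their total increments.

We treat the three cases together by setting
\[
  (\bz_j,\gamma)\coloneqq(\bx_j,1)\ \text{in (a)},\qquad
  (\bz_j,\gamma)\coloneqq(\bxb_j,2)\ \text{in (b)},\qquad
  (\bz_j,\gamma)\coloneqq(\bx_j,2)\ \text{in (c)},
\]
and $\bZ\coloneqq\bz_1\otimes\cdots\otimes\bz_k$. In each case, Lemma~\ref{lem:low} shows that the following series vanish below the indicated degree $r$, where $j<k$:
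\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
  \text{series}&\bz_j-\one,\ \by_j-\one&\E\bz_j-\one,\ \E\by_j-\one&\bz_j-\by_j&\E[\bz_j-\by_j]&\bz_k,\ \by_k&\bz_k-\by_k\\\hline
  r&1&2&\gamma+1&\gamma+2&0&\gamma
\end{array}
\end{equation}

\medskip\noindent\emph{Step 2: passage to matrices.}
Write $v=i_1\cdots i_m$. To a series $\bz$, associate the upper triangular matrix $\rho(\bz)$ with entries
\[
  \rho(\bz)_{ef}\coloneqq\bz^{i_{e+1}\cdots i_f},\qquad0\le e\le f\le m,
\]
the diagonal entries being $\bz^\varnothing$. The map $\rho$ is linear, sends $\one$ to $I$ and $\otimes$ to the matrix product, and satisfies $\rho(\bz)_{0m}=\bz^v$.

Column $f$ of $\rho(\bz)$ lists the coordinates of $\bz$ on the suffixes of $i_1\cdots i_f$, and these suffixes have distinct degrees. By Lemma~\ref{lem:moments}, every series $\bz$ in \eqref{eq:table} therefore satisfies
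\begin{equation}\label{eq:column}
  \tnorm{\rho(\bz)}\le2\sum_{l\ge r}\frac{(K\sqrt h)^l}{\sqrt{l!}}
  \le2(K\sqrt h)^r\sum_{l\ge0}\frac{(K\sqrt h)^l}{\sqrt{l!}}
  \le C_1\,h^{r/2}e^{C_1h},\qquad C_1\coloneqq4K^4.
\end{equation}
Here we used $r\le4$ and the Cauchy--Schwarz bound $\sum_l2^{-l/2}(\sqrt2\,x)^l/\sqrt{l!}\le\sqrt2\,e^{x^2}$.

\medskip\noindent\emph{Step 3: the block product.}
Define the independent matrices
\[
  A_j\coloneqq\begin{pmatrix}\rho(\bz_j)&h^{-\gamma/2}\rho(\bz_j-\by_j)\\0&\rho(\by_j)\end{pmatrix},\qquad1\le j\le k.
\]
Multiplication preserves this form, because $P(P'-Q')+(P-Q)Q'=PP'-QQ'$. Hence
\[
  A_1\cdots A_k=\begin{pmatrix}\rho(\bZ)&h^{-\gamma/2}\rho(\bZ-\WT_t)\\0&\rho(\WT_t)\end{pmatrix}.
\]
The norm $\tnorm{\cdot}$ of a block matrix is at most the sum of the norms of its blocks. So \eqref{eq:table} and \eqref{eq:column} give, for $j<k$,
\[
  \tnorm{A_j-I}\le3C_1h^{1/2}e^{C_1h},\qquad
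  \tnorm{\E A_j-I}\le3C_1h\,e^{C_1h},\qquad
  \tnorm{A_k}\le3C_1e^{C_1h}.
\]
Lemma~\ref{lem:product} thus applies with $\alpha=C_2he^{C_2h}$, where $C_2\coloneqq9C_1^2$. Since $1+2p\alpha\le e^{(2p+1)C_2h}$ and $kh\le T$, there is $C\ge1$ such that
\begin{equation}\label{eq:uniform}
  \max\Big\{\norm{\bZ^v}_p,\ \norm{\WT^v_t}_p,\ h^{-\gamma/2}\norm{\bZ^v-\WT^v_t}_p\Big\}\le Ce^{CT}.
\end{equation}
This holds for every word, every horizon $T$ and every $N$, with the same $C$.

\medskip\noindent\emph{Step 4: scaling.}
Let $\lambda\coloneqq T/n$, and consider the Brownian motion $W'_s\coloneqq\lambda^{-1/2}W_{\lambda s}$ on the horizon $n$, again with $N$ steps. Its mesh is $n/N$, its grid points are the $t_j/\lambda$, and its grid values generate $\G_N$. In passing from $W'$ to $W$, each Brownian letter contributes a factor $\lambda^{1/2}$ and each letter $0$ a factor $\lambda$. So $\bZ^v$ and $\WT^v_t$ equal $\lambda^{n/2}$ times their counterparts for $W'$ at time $t/\lambda$. Applying \eqref{eq:uniform} to $W'$ yields
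\[
  \max\Big\{\norm{\bZ^v}_p,\ \norm{\WT^v_t}_p,\ N^{\gamma/2}\norm{\bZ^v-\WT^v_t}_p\Big\}
  \le n\,Ce^{Cn}\Big(\frac Tn\Big)^{n/2}
  \le\frac{(2Ce^C\sqrt T)^n}{\sqrt{n!}},
\]
where we used $1\le n^{\gamma/2}\le n\le2^n$ and $n^n\ge n!$. All the claims follow with $\kappa\coloneqq2Ce^C$.
\end{proof}

\subsection{Linear functionals and test functions}\label{sec:sum}

\begin{lemma}[Errors on linear functionals]\label{lem:linear}
Let $p\ge2$. The series \eqref{eq:X} converge absolutely, almost surely and in $L^p$. There are $B,C>0$, depending only on $d,T,p,\varepsilon$ and $C_*$, such that for $t\in[0,T]$, $M\in\Nbar$ and $N\in\Nbar^*$,
\begin{equation}\label{eq:lin-trunc}
  \norm{X_t(M,N)}_p\le C,\qquad\norm{X_t(\infty,N)-X_t(M,N)}_p\le C\,r_M,
\end{equation}
and, for finite $N$,
\begin{equation}\label{eq:lin-disc}
  \norm{X_t(M,\infty)-X_t(M,N)}_p\le C\,N^{-1/2},\qquad
  \norm{\E[X_t(M,\infty)\mid\G_N]-X_t(M,N)}_p\le C\,N^{-1}.
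\end{equation}
If $d=1$ and $t$ is a grid point, the first bound in \eqref{eq:lin-disc} holds with $N^{-1}$.
\end{lemma}

\begin{proof}
Set $B\coloneqq(d+1)\kappa\sqrt T$. There are at most $(d+1)^n$ words of degree $n$, so \eqref{eq:coefficients} gives $\sum_{\norm{v}=n}|\ell^v_t|\,\omega_n\le C_*r_n$. Also $C\coloneqq C_*\sum_{n\ge0}r_n$ is finite, because $\varepsilon>0$. Multiply the bounds of Proposition~\ref{prop:words} by $|\ell^v_t|$ and sum over $|v|\le M$. The moment bounds give the convergence and the first part of \eqref{eq:lin-trunc}. Bounds (a)--(c) give \eqref{eq:lin-disc} and the last claim, since conditional expectation is continuous on $L^p$.

Finally, $|v|>M$ implies $\norm{v}>M$, and $r_{M+j}\le r_Mr_j$ since $(M+j)!\ge M!\,j!$. The truncation error is therefore at most $C_*\sum_{j\ge1}r_{M+j}\le Cr_M$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:truncation} and~\ref{th:strong}]
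Let $Y$ and $Z$ be any two of the variables $X_t(M,N)$. By \eqref{eq:lin-trunc}, their moments of every order are bounded uniformly in $t$, $M$ and $N$. Condition \eqref{eq:g} and the Cauchy--Schwarz and Jensen inequalities then give
\[
  \norm{g(Y)-g(Z)}_p\le L\,\big\|(1+|Y|+|Z|)^q\big\|_{2p}\,\big\||Y-Z|^a\big\|_{2p}\le C\,\norm{Y-Z}_{2p}^a.
\]
Both theorems follow from Lemma~\ref{lem:linear} with exponent $2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Let $N$ be finite, $Y\coloneqq X_t(M,\infty)$ and $Z\coloneqq X_t(M,N)$. By Taylor's formula,
\[
  g(Y)-g(Z)=\nabla g(Z)\cdot(Y-Z)+R,\qquad|R|\le L\,(1+|Y|+|Z|)^q\,|Y-Z|^2.
\]
Since $Z$ is $\G_N$-measurable, we may replace $Y$ by $\E[Y\mid\G_N]$ in the expectation of the linear term. Hence
\[
  \big|\E[g(Y)-g(Z)]\big|\le\norm{\nabla g(Z)}_2\,\norm{\E[Y\mid\G_N]-Z}_2+L\,\big\|(1+|Y|+|Z|)^q\big\|_2\,\norm{Y-Z}_4^2.
\]
By \eqref{eq:lin-trunc} and \eqref{eq:lin-disc}, each term is at most $CN^{-1}$.
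\end{proof}

\appendix

\section{Proof of inequality (\ref{eq:rio})}\label{app}

We include the standard argument. The case $U=0$ is trivial, so assume $\norm{U}_p>0$. The function $\phi(s)\coloneqq\E|U+sV|^p$ is convex and of class $C^2$, and $\phi'(0)=p\,\E[|U|^{p-2}UV]=0$. In particular, $\phi\ge\phi(0)>0$. Hölder's inequality gives
\[
  \phi''(s)=p(p-1)\,\E\big[|U+sV|^{p-2}V^2\big]\le p(p-1)\,\phi(s)^{1-2/p}\,\norm{V}_p^2.
\]
Since $2/p\le1$, the function $f\coloneqq\phi^{2/p}$ satisfies $f'(0)=0$ and $f''\le\frac2p\,\phi^{2/p-1}\phi''\le2(p-1)\norm{V}_p^2$. Thus $f(1)\le f(0)+(p-1)\norm{V}_p^2$, which is \eqref{eq:rio}.\qed

\end{document}
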